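# Exact Sensitivity Limits for non-Hermitian Quantum Sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-Hermitian sensor cannot beat the Hermitian sensor with the same coupling to the parameter, but this comparison does not say what precision it can reach. We determine the maximal quantum Fisher information per trial of any finite-dimensional sensor postselected on the absence of loss, optimized over all probes, ancillas and adaptive controls. For time-independent sensors the answer is a single formula, exact at every sensing time and every required success probability. It involves only the loss operator and the perturbation, and one ancilla qubit suffices to approach it. For Hermitian perturbations, the information grows quadratically, grows linearly or saturates at long times, with constants that we compute. Reading the failed trials increases it by at most a factor of four, which is sharp. For a $\mathcal{PT}$-symmetric qubit and a skin-effect chain, the known quadratic bound is replaced by an attainable linear law.

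*Introduction.—* Exceptional points (EPs) [1] and the non-Hermitian skin effect [2,3] can make a system respond very strongly to a weak perturbation. Whether this response improves precision once noise is included has been debated at length [4,5]. Ding, Wang and Chen [6] gave a model-independent answer by embedding the sensor in a larger Hermitian system. If the parameter $\lambda$ enters through a Hermitian perturbation with derivative $V(t)$, the quantum Fisher information (QFI) after a time $T$ obeys

$$
\sqrt{F_\lambda}\le\int_0^T\|V(t)\|\,dt ,\tag{1}
$$

where $\|V\|$ is the largest minus the smallest eigenvalue. This is also the limit of a lossless sensor [7,8]. Since the loss does not appear in Eq. (1), the bound cannot tell how much of this precision a given non-Hermitian sensor retains.

Later work has approached that question from several sides. The QFI weighted by the postselection probability has been compared with that of the dilation [9,10] and optimized over implementations of a pseudo-Hermitian qubit [11]. Limits are also known for static optical resonators [12,13]. For Markovian noise with arbitrary control there are general upper bounds [14–19]. These are tight at long times when the probe can be restored after each jump, but they are not known to be attainable at finite times in general. Closest to our setting, Koppell and Kasevich [20] optimized a single-particle interferometer with one lossy arm, and Arieli, Retzker and Gefen [21] compared classes of protocols for erasure qubits.

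Here we solve the optimization for an arbitrary finite-dimensional non-Hermitian sensor, in which the loss and the perturbation need not commute. As in Ref. [6], the resources are $\nu$ trials of duration $T$, and a lost probe is not replaced within a trial. The main result, Eq. (8), is an equality that contains Eq. (1) as its lossless case. We then bound the information left in the failed trials and work out two examples.

*Sensitivity limit for non-Hermitian parameter encoding.—* Conditioned on no loss, the sensor evolves under

$$
K_\lambda(t)=H_\lambda(t)-\tfrac i2\Gamma_\lambda(t),\qquad V(t)=\partial_\lambda K_\lambda(t),\tag{2}
$$

with $H_\lambda$ Hermitian and $\Gamma_\lambda\ge0$. We take $K_\lambda$ and $V$ continuous and evaluate all operators at the working point. The parameter may enter the loss, so $V$ need not be Hermitian. A Hamiltonian with gain is brought to this form by adding uniform loss.

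A *protocol* consists of a probe state, a finite-dimensional lossless ancilla, and parameter-independent controls on the sensor and ancilla. The controls may be Hamiltonians, instantaneous pulses, or measurements with feedback. Let $p$ be the success probability and $F_\lambda$ the QFI of the normalized postselected state. For $\nu p\gg1$, the retained trials give the Cramér–Rao bound $\delta\lambda\ge1/\sqrt{\nu\mathcal F}$, where $\mathcal F=pF_\lambda$ is the effective QFI [9].

Purifying the probe and deferring all measurements cannot decrease $\mathcal F$ or $p$, and further postselection cannot increase them [22]. It therefore suffices to consider pure probes and unitary controls. Let $\psi(t)$ be the unnormalized state and write $\partial_\lambda\psi=\chi+\zeta\psi$ with $\chi\perp\psi$. Then

$$
p=A^2,\qquad \mathcal F=4X^2,\qquad\text{where } A=\|\psi\|,\quad X=\|\chi\|.\tag{3}
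$$

The unit vectors $f_0=\psi/A$ and $f_1=\chi/X$ form an orthonormal pair, which we call a *frame*. To any frame in the sensor–ancilla space we assign a signal and two loss rates,

$$
s=\operatorname{Im}\langle f_1|V|f_0\rangle,\qquad \gamma_0=\langle f_0|\Gamma|f_0\rangle,\qquad\gamma_1=\langle f_1|\Gamma|f_1\rangle .\tag{4}
$$

Absorb the control Hamiltonian into $K$. The Schrödinger equation gives $\dot\psi=-iK\psi$ and $\dot\chi=-iK\chi-iV\psi-\dot\zeta\psi$. Taking norms and using $\chi\perp\psi$, we find

$$
\dot A=-\tfrac12\gamma_0A,\qquad \dot X=sA-\tfrac12\gamma_1X .\tag{5}
$$

Pulses leave $A$ and $X$ unchanged. At times when $X=0$ we place $f_1$ on an unused ancilla level, so that $s=0$. Equation (5) then holds almost everywhere, because $X$ is Lipschitz. Integration gives $X(T)=I$, where

$$
I=\int_0^T sAB\,dt,\qquad A(t)=e^{-\frac12\int_0^t\gamma_0},\qquad B(t)=e^{-\frac12\int_t^T\gamma_1}.\tag{6}
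$$

A signal acquired at time $t$ is thus attenuated by the loss of the state before $t$, and by the loss of its derivative after $t$.

Conversely, fast pulses can enforce any path of frames, and one ancilla qubit is enough (Supplementary Material, Sec. I). The supremum $\mathcal F_*(T)$ of $\mathcal F$ over all protocols therefore equals $4\sup I^2$, taken over all paths. Describing protocols by inner products in this way follows Barnum, Saks and Szegedy [23]. For Hermitian $V$ we have $2s\le\|V\|$, and discarding the factors $A,B\le1$ returns Eq. (1).

*Exact limit for time-independent sensors.—* We now take $\Gamma$ and $V$ time independent and carry out the optimization over paths. We assume that $V$ is not a multiple of the identity, since otherwise $\mathcal F=0$. We also assume that the smallest eigenvalue of $\Gamma$ is zero. An additional uniform loss rate $\gamma$ only multiplies $p$ and $\mathcal F$ by $e^{-\gamma T}$.

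For $E>0$ and $a_0,a_1\ge0$, define

$$
\begin{aligned}
R(E;a_0,a_1)&=\max_{\text{frames}}\frac{2s}{E+a_0\gamma_0+a_1\gamma_1}\\
&=\inf_{w\in\mathbb C,\ 0<x<E}\big\|(a_1\Gamma+x)^{-1/2}(V-w)(a_0\Gamma+E-x)^{-1/2}\big\|_{\rm op},
\end{aligned}\tag{7}
$$

where $\|\cdot\|_{\rm op}$ is the operator norm. The second line, proved in Sec. II, involves only matrices on the sensor. Let $\mathcal F_*(T,p_0)$ be the supremum of $\mathcal F$ over protocols with $p\ge p_0$. Our main result is that, for every $T>0$ and $0<p_0<1$,

$$
\boxed{\;\mathcal F_*(T,p_0)=\frac4{e^2}\inf_{E>0,\ \theta\ge0}\;p_0^{-\theta}\exp\!\Big[ET+2\int_0^1\ln R(E;1+\theta-\xi,\xi)\,d\xi\Big].\;}\tag{8}
$$

The unconstrained optimum $\mathcal F_*(T)$ is obtained by setting $\theta=0$.

To prove the upper bound, we may take $s\ge0$ and $I>0$, since reversing the sign of $f_1$ where $s<0$ only increases $I$. Following the idea of the Gibbs variational principle, we use as a clock the fraction of the signal already acquired, $\xi(t)=I^{-1}\int_0^tsAB\,dt'$. Wherever $\dot\xi>0$ we have $\ln I=\ln(s/\dot\xi)+\ln A+\ln B$. Multiplying by $\dot\xi$ and integrating by parts gives

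$$
\ln I=\int_0^T\Big[\dot\xi\ln\frac s{\dot\xi}-\frac{(1-\xi)\gamma_0+\xi\gamma_1}2\Big]dt .
$$

Put $D=E+(1+\theta-\xi)\gamma_0+\xi\gamma_1$, so that $2s\le RD$. The inequality $\ln y\le y-1$, with $y=D/2\dot\xi$, gives

$$
\dot\xi\ln(s/\dot\xi)-D/2\le\dot\xi\,(\ln R-1).
$$

This also holds where $\dot\xi=0$. The constraint on $p$ reads $\int_0^T\gamma_0\,dt\le-\ln p_0$. Hence

$$
\ln I\le\frac{ET}2-\frac\theta2\ln p_0-1+\int_0^1\ln R\,d\xi ,
$$

which is the upper bound in Eq. (8). The inequalities are tight when the frame maximizes Eq. (7) at each $\xi$ and the clock advances at the rate $\dot\xi=D/2$. Section II proves that protocols approach the infimum.

The Hermitian part $H$ is absent from Eq. (8). A sensor at an EP of any order thus has the same limit as the sensor with $H=0$ and the same $\Gamma$ and $V$. This is consistent with the EP advantages found in Refs. [12,13], which concern restricted families of static Hamiltonians.

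For Hermitian $V$, the long-time behavior is decided by the lossless subspace $\ker\Gamma$. Let $P$ project onto it, and let $\Delta$ be the spectral width of $PVP$ on that subspace. If $\Delta=0$, shift $V$ by a constant so that $PVP=0$, and define

$$
\sigma=\|\Gamma^{-1/2}VP\|_{\rm op},\qquad \mu=\|\Gamma^{-1/2}V\Gamma^{-1/2}\|_{\rm op}.
$$

Here inverses of $\Gamma$ are taken on its range and vanish on its kernel. As $T\to\infty$ (Sec. III),

$$
\mathcal F_*(T)\sim\begin{cases}\Delta^2T^2,&\Delta>0,\\[2pt] 4e\,\sigma^2T,&\Delta=0,\ \sigma>0,\\[2pt] 4\mu^2,&\Delta=\sigma=0 .\end{cases}\tag{9}
$$

For a single lossy level shifted by the signal, the last line is the known limit per lost particle [14,20]. Whenever $\Delta=0$, we also have the bound

$$
\mathcal F_*(T)\le4e\,(\sigma\sqrt T+\mu)^2\quad\text{for all }T .\tag{10}
$$

Equation (8) also settles when Eq. (1) is tight. At any $T>0$, the equality $\mathcal F_*(T)=\|V\|^2T^2$ holds if and only if $\Delta=\|V\|$, that is, if and only if both extreme eigenspaces of $V$ contain a lossless state. Every other non-Hermitian sensor is strictly worse than its Hermitian counterpart.

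*Open system and the failed trials.—* An experiment may also record when the probe was lost, and then measure the lost probe together with the ancilla. Let $V$ be Hermitian and $\Gamma=L^\dagger L$, where the parameter-independent operator $L$ maps the sensor to a sink on which $\lambda$ no longer acts. We treat the loss time as a classical record. The most informative output of a trial is then

$$
\rho_{\rm all}=|\psi(T)\rangle\langle\psi(T)|\ \oplus\int_{[0,T]}^{\oplus}L|\psi(t)\rangle\langle\psi(t)|L^\dagger\,dt .
$$

Any coarser record, including the success statistics or the state of a Lindblad model with sink levels, is obtained from $\rho_{\rm all}$ by a parameter-independent channel. For every protocol, its QFI satisfies

$$
F_{\rm all}\le4\,\mathcal F_*(T),\tag{11}
$$

and the constant 4 cannot be lowered (Sec. IV). The proof builds a postselected protocol that exposes half of the amplitude $\chi$ to the sensor and stores the remaining information in a lossless state. Thus Eq. (8) fixes the best sensitivity within a factor of two even when all failed trials are read, and the three scalings in Eq. (9) are unchanged.

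*Example I: passive $\mathcal{PT}$-symmetric qubit.—* Consider estimating the coupling in

$$
K_\lambda=\lambda\sigma_x-\tfrac{i\gamma}2|1\rangle\langle1| ,
$$

a model realized with cold atoms [24], which has an EP at $\lambda=\gamma/4$. Equation (8) can be evaluated in closed form (Sec. V). At every working point,

$$
\mathcal F_*(T)=\frac{4z^2(2-z)^2e^{z}}{\gamma^2(1-z)},\qquad \gamma T=4\ln\frac2{2-z}+\frac{z^2}{1-z},\tag{12}
$$

where $z$ increases from 0 to 1 with $T$. At short times $\mathcal F_*\simeq4T^2(1-\gamma T/4)$, and at long times $\mathcal F_*\sim4eT/\gamma$.

Equation (1) gives $4T^2$ for this sensor, which is too large by a factor that grows as $\gamma T/e$. No bound that allows the probe to be restored can do better, because error correction then reaches $4T^2$ [21]. Equations (11) and (12) show that restoring the probe is necessary for this quadratic growth. They are consistent with the value $16T/\gamma$ that Ref. [21] obtains by reading the loss events.

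*Example II: skin-effect sensor.—* Consider one particle on a Hatano–Nelson chain [25] with an odd number $\ell\ge3$ of sites. The parameter couples the two ends, as in the proposal of Ref. [2]:

$$
K_\lambda=\sum_{j=1}^{\ell-1}\big[(J+\kappa)|j{+}1\rangle\langle j|+(J-\kappa)|j\rangle\langle j{+}1|\big]-2i\kappa\cos k+\lambda\big(|1\rangle\langle\ell|+|\ell\rangle\langle1|\big).
$$

Here $\kappa>0$ and $k=\pi/(\ell+1)$. The constant term is the least uniform loss that makes the chain passive. There is only one lossless state, so $\Delta=0$. In Sec. V we find $\mu\le1/\kappa$ and

$$
\sigma^2=\frac{2(\ell-2)\sin^2k\,\cos k}{\kappa(\ell+1)^2}\simeq\frac{2\pi^2}{\kappa\ell^3}.\tag{13}
$$

Equation (1) gives $4T^2$ for every $\ell$, and Ref. [6] concluded that the ultimate sensitivity should be independent of the lattice size. The attainable limit does depend on it. The long-time information rate $4e\sigma^2$ *decreases* as $\ell^{-3}$. Moreover, by Eq. (10), $\kappa^2\mathcal F_*$ remains bounded by a constant until $T$ is of order $\ell^3/\kappa$, whatever the controls.

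*Summary and discussion.—* We have replaced the Hermitian upper bound on a postselected non-Hermitian sensor by its exact limit. Equation (6) reduces the problem to a choice of frames for any time dependence. Equation (8) solves it for time-independent sensors, including the trade-off with the success probability.

The result also limits entanglement among $N$ probes that must all survive. Their joint values of $s$, $\gamma_0$ and $\gamma_1$ are sums of single-probe values, so $R^{(N)}(NE;a_0,a_1)\le R(E;a_0,a_1)$. Hence $\mathcal F_*^{(N)}(T)\le\mathcal F_*(NT)$.

These are local estimation limits, approached with fast controls tuned to the working point. They do not cover sensors with an unbounded number of excitations, such as driven amplifiers [3,5], or protocols that restore the probe during a trial. When the failed trials are read, we have determined the optimum only within the factor in Eq. (11), and a closed formula for it remains open.

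**References**

[1] J. Wiersig, Phys. Rev. Lett. **112**, 203901 (2014).
[2] J. C. Budich and E. J. Bergholtz, Phys. Rev. Lett. **125**, 180403 (2020).
[3] A. McDonald and A. A. Clerk, Nat. Commun. **11**, 5382 (2020).
[4] W. Langbein, Phys. Rev. A **98**, 023805 (2018).
[5] H.-K. Lau and A. A. Clerk, Nat. Commun. **9**, 4320 (2018).
[6] W. Ding, X. Wang, and S. Chen, Phys. Rev. Lett. **131**, 160801 (2023).
[7] S. Boixo, S. T. Flammia, C. M. Caves, and J. M. Geremia, Phys. Rev. Lett. **98**, 090401 (2007).
[8] S. Pang and A. N. Jordan, Nat. Commun. **8**, 14695 (2017).
[9] N. Zeng, T. Liu, K. Xia, Y.-R. Zhang, and F. Nori, Phys. Rev. Research **7**, 043219 (2025).
[10] J. Yang, arXiv:2401.15622.
[11] Y. Liu, K.-M. Xu, H.-B. Sun, and L. Lin, arXiv:2612.08931.
[12] J. Wiersig and S. Rotter, Rep. Prog. Phys. **89**, 067501 (2026).
[13] A. Abdulghani, S. Abdo, K. As'ham, H. T. Hattori, and A. E. Miroshnichenko, arXiv:2612.43801.
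[14] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X **7**, 041009 (2017).
[15] S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. **9**, 78 (2018).
[16] K. Wan and R. Lasenby, Phys. Rev. Research **4**, 033092 (2022).
[17] S. Kurdziałek, W. Górecki, F. Albarelli, and R. Demkowicz-Dobrzański, Phys. Rev. Lett. **131**, 090801 (2023).
[18] A. Das, W. Górecki, and R. Demkowicz-Dobrzański, arXiv:2404.03954.
[19] L. Previdi and F. Albarelli, arXiv:2605.18392.
[20] S. A. Koppell and M. A. Kasevich, arXiv:2203.10137.
[21] M. Arieli, A. Retzker, and T. Gefen, arXiv:2603.11807.
[22] J. Combes, C. Ferrie, Z. Jiang, and C. M. Caves, Phys. Rev. A **89**, 052117 (2014).
[23] H. Barnum, M. Saks, and M. Szegedy, in *Proc. 18th IEEE Conference on Computational Complexity* (2003), p. 179.
[24] J. Li *et al.*, Nat. Commun. **10**, 855 (2019).
[25] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
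[26] M.-D. Choi, Linear Algebra Appl. **10**, 285 (1975).
[27] S. Boyd and L. Vandenberghe, *Convex Optimization* (Cambridge University Press, 2004), Ch. 5.
[28] A. Fujiwara and H. Imai, J. Phys. A **41**, 255304 (2008); B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).

---

# Supplementary Material

## I. Every path of frames can be enforced

We show that, for any measurable path of frames, there are protocols with one ancilla qubit such that $p\to A(T)^2$ and $\liminf\sqrt{\mathcal F}\ge2I$.

*Proof.* The numbers $(s,\gamma_0,\gamma_1)$ are linear functions of

$$
\varrho=\sum_{j,k=0}^1|j\rangle\langle k|\otimes\operatorname{Tr}_{\rm anc}|f_j\rangle\langle f_k|,\qquad \varrho\ge0,\quad\operatorname{Tr}_{\rm sensor}\varrho=\mathbb 1_2 .\tag{S1}
$$

By purification, every such $\varrho$ comes from a frame. The triples $(s,\gamma_0,\gamma_1)$ therefore form a compact convex set $\mathcal C$.

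The matrices (S1) are the Choi matrices of channels with a qubit input. Their extreme points have rank at most two [26], so they come from frames with one ancilla qubit.

Both $I$ and $A(T)$ are continuous under weak convergence of the bounded functions $(s,\gamma_0,\gamma_1)$, because the exponents in Eq. (6) then converge uniformly. We may thus approximate the path by a piecewise constant one. We may then replace each constant piece by a rapid alternation of extreme frames. It remains to enforce a piecewise constant path with one ancilla qubit.

Divide time into steps of length $\delta$. At the start of each step, apply a unitary that maps $(\psi/A,\chi/X)$ to the prescribed $(f_0,f_1)$. If $X=0$, only the first vector is mapped. During the step, the sensor evolves by $U=1-i\delta K+o(\delta)$, with $\partial_\lambda U=-i\delta V+o(\delta)$. The new norm is

$$
A'=A(1-\gamma_0\delta/2)+o(\delta).
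$$

Let $g$ be the component of $f_1$ orthogonal to $Uf_0$. Then $\|g\|\le1$ and $g=f_1+cf_0+o(\delta)$ with $c=O(\delta)$. Since $g$ is orthogonal to the new state,

$$
X'\ge\operatorname{Re}\big\langle g\big|\,XUf_1+A(\partial_\lambda U)f_0\big\rangle=X(1-\gamma_1\delta/2)+sA\delta+o(\delta).
$$

The errors are uniform, because $A\le1$ and $X\le\int_0^T\|V\|_{\rm op}\,dt$. Iterating and letting $\delta\to0$ proves the claim. ∎

## II. The exact formula

We first prove the lower bound in Eq. (8). We use Slater's theorem [27]: a concave maximization with finite value and strictly feasible convex constraints equals its Lagrange dual.

*Proof.* Fix $n$ and put $\xi_j=(j-\frac12)/n$ for $j=1,\dots,n$. Hold a frame with triple $(s_j,\gamma_{0j},\gamma_{1j})$ and $s_j>0$ for a time $\tau_j>0$, where

$$
\sum_j\tau_j\le T,\qquad\sum_j\tau_j\gamma_{0j}\le-\ln p_0 .\tag{S2}
$$

For the remaining time use the frame $(|d\rangle|0\rangle,|d\rangle|1\rangle)$ with $\Gamma|d\rangle=0$, whose triple is zero.

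Apply Jensen's inequality to Eq. (6), with the probability density equal to $1/(n\tau_j)$ on the $j$th interval. Its distribution function has mean $\xi_j$ on that interval. Integrating by parts as in the main text gives

$$
\ln I\ge\sum_j\Big[\frac1n\ln(n\tau_js_j)-\frac{\tau_j}2\big((1-\xi_j)\gamma_{0j}+\xi_j\gamma_{1j}\big)\Big].\tag{S3}
$$

The variables $\tau_j(1,s_j,\gamma_{0j},\gamma_{1j})$ range over the convex cone generated by $\{1\}\times\mathcal C$. In these variables the right side of Eq. (S3) is concave, and it is bounded above on the feasible set. The constraints (S2) are linear and are strictly satisfied for small $\tau_j$, so Slater's theorem applies.

With multipliers $E/2$ and $\theta/2$, the Lagrangian separates over $j$. Its terms are maximized using

$$
\sup_{\tau>0}\Big[\frac1n\ln(n\tau s)-\frac{\tau D}2\Big]=\frac1n\Big[\ln\frac{2s}D-1\Big].
$$

The supremum of the right side of Eq. (S3) is therefore

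$$
\inf_{E>0,\ \theta\ge0}\Big[\frac{ET}2-\frac\theta2\ln p_0-1+\frac1n\sum_j\ln R(E;1+\theta-\xi_j,\xi_j)\Big].\tag{S4}
$$

The value $E=0$ may be omitted, since the dual function there is its limit as $E\downarrow0$.

To pass to the integral, note that for a fixed frame $D=(1-\xi)D|_{\xi=0}+\xi D|_{\xi=1}$, with both end values positive. Hence $|\partial_\xi\ln D|\le1/[\xi(1-\xi)]$. It follows that $\ln R$ changes between two values of $\xi$ by no more than $\ln[\xi/(1-\xi)]$ does. The sum in Eq. (S4) thus converges to $\int_0^1\ln R\,d\xi$ with error $O(n^{-1}\ln n)$, uniformly in $E$ and $\theta$.

Finally, shortening all $\tau_j$ slightly makes the constraint on $p$ strict, and Sec. I turns the path into protocols. Dropping the second constraint in Eq. (S2) gives the unconstrained formula. ∎

We next prove the second line of Eq. (7).

*Proof.* Let $r$ be the norm in that line for some $w$ and $x$. Since $f_0\perp f_1$, the shift by $w$ does not change $s$. Therefore

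$$
2s\le2r\sqrt{(a_1\gamma_1+x)(a_0\gamma_0+E-x)}\le r\,(E+a_0\gamma_0+a_1\gamma_1),
$$

and $R\le r$.

Conversely, let $r>R$. Then $\operatorname{Tr}(\varrho M)<rE$ for all $\varrho$ in Eq. (S1), where

$$
M=\begin{pmatrix}-ra_0\Gamma&iV^\dagger\\-iV&-ra_1\Gamma\end{pmatrix}.
$$

The set (S1) is compact and contains a positive definite matrix. Semidefinite duality [27] then gives a Hermitian $2\times2$ matrix $Y$ with $Y\otimes\mathbb 1\ge M$ and $\operatorname{Tr}Y<rE$. Add a multiple of the identity so that $\operatorname{Tr}Y=rE$. Writing $Y_{11}=rx$ and $Y_{10}=-iw$, we obtain

$$
\begin{pmatrix}r(a_0\Gamma+E-x)&-i(V-w)^\dagger\\ i(V-w)&r(a_1\Gamma+x)\end{pmatrix}>0 .
$$

Positivity of the diagonal blocks on $\ker\Gamma$ gives $0<x<E$. The Schur complement shows that the norm in Eq. (7) is less than $r$. ∎

## III. Long-time behavior and the case of equality

In this section $V$ is Hermitian and $\theta=0$. Write $R=R(E;1-\xi,\xi)$ and $G(E)=\exp\int_0^1\ln R\,d\xi$, so that

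$$
\sqrt{\mathcal F_*(T)}=\frac2e\inf_{E>0}e^{ET/2}G(E).\tag{S5}
$$

We have $G(E)\ge\|V\|/(E+\|\Gamma\|_{\rm op})$. For any $\epsilon>0$, the infimum over $E\ge\epsilon$ therefore grows exponentially with $T$, and only small $E$ matters at long times. If $E^aG(E)\to C>0$ as $E\to0$, the infimum in Eq. (S5) is asymptotic to $C(eT/2a)^a$, read as $C$ when $a=0$. Equation (9) thus follows from the three limits below. We repeatedly use $\int_0^1\ln\sqrt{\xi(1-\xi)}\,d\xi=-1$.

*The case $\Delta>0$.* For $0<\xi<1$, compactness of $\mathcal C$ shows that $ER$ tends to the maximum of $2s$ over frames with $\gamma_0=\gamma_1=0$. This maximum is $\Delta$. Since $\Delta\le ER\le\|V\|$, dominated convergence gives $EG\to\Delta$.

*An upper bound for $\Delta=0$.* Take $w=0$ and $x=\xi E$ in Eq. (7). Split $V$ into its off-diagonal blocks and its block on the range of $\Gamma$. This gives

$$
\sqrt{\xi(1-\xi)}\,R\le\big\|(\Gamma+E)^{-1/2}V(\Gamma+E)^{-1/2}\big\|_{\rm op}\le\frac\sigma{\sqrt E}+\mu .
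$$

Hence $G\le e(\sigma/\sqrt E+\mu)$. The choice $E=1/T$ proves Eq. (10). If $\sigma=0$, letting $E\to0$ gives $\mathcal F_*\le4\mu^2$ for all $T$.

*The case $\Delta=0<\sigma$.* Choose a unit vector $|d\rangle\in\ker\Gamma$ with $\|\Gamma^{-1/2}V|d\rangle\|=\sigma$, and put $|b\rangle=\Gamma^{-1}V|d\rangle$. Then $\langle b|V|d\rangle=\langle b|\Gamma|b\rangle=\sigma^2$. Take

$$
f_0=\frac{|d\rangle|0\rangle+\epsilon_0|b\rangle|1\rangle}{n_0},\qquad f_1=-i\,\frac{|d\rangle|1\rangle+\epsilon_1|b\rangle|0\rangle}{n_1},
$$

with

$$
\epsilon_0^2=\frac{E\xi}{\sigma^2(1-\xi)},\qquad \epsilon_1^2=\frac{E(1-\xi)}{\sigma^2\xi},\qquad n_j^2=1+\epsilon_j^2\langle b|b\rangle .
$$

For this frame $s=\sigma^2(\epsilon_0+\epsilon_1)/(n_0n_1)$ and $\gamma_j\le\sigma^2\epsilon_j^2$, so $D\le2E$. Therefore

$$
R\ge\frac{\sigma}{n_0n_1\sqrt{E\xi(1-\xi)}} .
$$

By dominated convergence, $\int_0^1\ln(n_0n_1)\,d\xi\to0$ as $E\to0$. With the upper bound, this gives $\sqrt E\,G\to e\sigma$.

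*The case $\Delta=\sigma=0$.* Choose a unit vector $|b\rangle$ in the range of $\Gamma$ with $|\langle b|V|b\rangle|=\mu\bar\gamma$, where $\bar\gamma=\langle b|\Gamma|b\rangle$. Let $|d\rangle$ be a lossless unit vector, so that $V|d\rangle=0$. Take

$$
f_0=\sqrt{1-\xi}\,|d\rangle+\sqrt\xi\,|b\rangle,\qquad f_1\propto\sqrt{1-\xi}\,|b\rangle-\sqrt\xi\,|d\rangle ,
$$

with the phase of $f_1$ chosen to maximize $s$. Then

$$
R\ge\frac{2\mu\bar\gamma\sqrt{\xi(1-\xi)}}{E+2\bar\gamma\,\xi(1-\xi)} .
$$

Monotone convergence and the upper bound give $G\to e\mu$. This completes the proof of Eq. (9).

*Equality in Eq. (1).* If $\Delta=\|V\|$, a constant lossless frame gives $2I=\|V\|T$. Suppose instead that $\Delta<\|V\|$, and let $0<\xi<1$. A maximizing frame in Eq. (7) has either $D>E$ or $2s\le\Delta$, so $ER<\|V\|$. Setting $E=2/T$ in Eq. (S5) gives $\sqrt{\mathcal F_*}<\|V\|T$. ∎

## IV. Information in the failed trials

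We prove Eq. (11). The argument also holds for time-dependent operators, provided $\Gamma(t)$ has a kernel at all times.

*Proof.* By purification we may again assume a pure probe and unitary controls. An unnormalized pure branch $u$ contributes at most $4\|\partial_\lambda u-iyu\|^2$ to the QFI, for any real $y$ [28]. Choose $y(t)=\operatorname{Im}\zeta(t)$ and put

$$
\eta=\partial_\lambda\psi-iy\psi=\chi+(\operatorname{Re}\zeta)\psi .
$$

Then

$$
\tfrac14F_{\rm all}\le\|\eta(T)\|^2+\int_0^T\langle\eta|\Gamma|\eta\rangle\,dt .
$$

We have $\dot\eta=-iK\eta-i(V+\dot y)\psi$. Since $V$ is Hermitian and $\chi\perp\psi$,

$$
\frac d{dt}\|\eta\|^2+\langle\eta|\Gamma|\eta\rangle=2\operatorname{Im}\langle\chi|V|\psi\rangle=2sAX .
$$

Hence $F_{\rm all}\le4W(T)$, where by Eq. (5)

$$
W(t)=\int_0^t2sAX\,dt'=X^2+\int_0^t\gamma_1X^2\,dt'\ge X^2 .
$$

We now construct a second path of frames. Put $\tilde X^2=(W+X^2)/4$ and $c=X/(2\tilde X)\le1$, with $c=0$ where $\tilde X=0$. Keep $f_0$, and replace $f_1$ by

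$$
\tilde f_1=cf_1+\sqrt{1-c^2}\,|d\rangle|{\rm new}\rangle ,
$$

where $\Gamma|d\rangle=0$ and $|{\rm new}\rangle$ is an additional ancilla level. This leaves $A$ unchanged and gives $\tilde s=cs$ and $\tilde\gamma_1=c^2\gamma_1$. Therefore

$$
\frac d{dt}\tilde X^2=sAX-\tfrac14\gamma_1X^2=2\tilde sA\tilde X-\tilde\gamma_1\tilde X^2 .
$$

It follows that $\tilde X$ is Lipschitz and solves Eq. (5) for the new path. By Sec. I,

$$
\mathcal F_*(T)\ge4\tilde X(T)^2\ge W(T)\ge F_{\rm all}/4 .\qquad∎
$$

To see that the constant is sharp, take three levels $|d\rangle,|b_0\rangle,|b_1\rangle$. Let $|d\rangle$ be lossless, let $|b_0\rangle$ and $|b_1\rangle$ decay at rate $\gamma$ to orthogonal sink states, and let $V=|b_0\rangle\langle b_1|+{\rm h.c.}$ Then $\Delta=\sigma=0$ and $\mu=1/\gamma$, so $\mathcal F_*\le4/\gamma^2$.

Start in $|d\rangle$ and apply $H=\Omega(|d\rangle\langle b_0|+{\rm h.c.})$. The amplitude $\beta=\langle b_0|\psi\rangle$ obeys $\ddot\beta+\frac\gamma2\dot\beta+\Omega^2\beta=0$, with $\beta(0)=0$ and $|\dot\beta(0)|=\Omega$. Conservation of probability and the energy balance of this oscillator give

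$$
\gamma\int_0^\infty|\beta|^2dt=1,\qquad\gamma\int_0^\infty|\dot\beta|^2dt=\Omega^2 .
$$

The normalized power spectrum of $\beta$ thus has $\langle\omega^2\rangle=\Omega^2$.

The derivative of the state is $\partial_\lambda\psi=\phi\,|b_1\rangle$, with $\dot\phi=-\frac\gamma2\phi-i\beta$. In the sink it remains orthogonal to the state. By Parseval's identity and Jensen's inequality, as $T\to\infty$,

$$
F_{\rm all}\to4\gamma\int_0^\infty|\phi|^2dt=\Big\langle\frac4{\omega^2+\gamma^2/4}\Big\rangle\ge\frac{16}{\gamma^2+4\Omega^2}.
$$

Letting $\Omega\to0$ shows that no constant smaller than 4 is possible.

## V. Evaluation of the examples

*The qubit.* Put $\xi_0=E/(2E+\gamma)$. We claim that

$$
R=\begin{cases}2/(E+\gamma\xi),&0\le\xi\le\xi_0,\\[2pt] [\xi(1-\xi)E(E+\gamma)]^{-1/2},&\xi_0\le\xi\le1-\xi_0 .\end{cases}\tag{S6}
$$

The remaining range follows from the symmetry $\xi\to1-\xi$, which exchanges $f_0$ and $f_1$.

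For $w=0$, the norm in Eq. (7) is the larger of

$$
[(\xi\gamma+x)(E-x)]^{-1/2}\quad\text{and}\quad[x((1-\xi)\gamma+E-x)]^{-1/2}.
$$

The first is the larger when $x\ge\xi E$. Taking $x=(E-\gamma\xi)/2$ in the first range and $x=\xi E$ in the second proves the upper bound in Eq. (S6).

For the lower bound, write the sensor first and take

$$
f_0=\cos\alpha|00\rangle+\sin\alpha|11\rangle,\qquad f_1=-i(\cos\beta|01\rangle+\sin\beta|10\rangle).
$$

Then $s=\sin(\alpha+\beta)$, $\gamma_0=\gamma\sin^2\alpha$ and $\gamma_1=\gamma\sin^2\beta$. In the first range choose $\alpha=0$ and $\beta=\pi/2$. In the second range use

$$
\begin{aligned}
D-2s\sqrt{\xi(1-\xi)E(E+\gamma)}={}&\big(\sqrt{(1-\xi)E}\cos\alpha-\sqrt{\xi(E+\gamma)}\sin\beta\big)^2\\
&+\big(\sqrt{(1-\xi)(E+\gamma)}\sin\alpha-\sqrt{\xi E}\cos\beta\big)^2 .
\end{aligned}
$$

Both squares can be made to vanish when

$$
\frac E{E+\gamma}\cos^2\alpha+\frac{E+\gamma}E\sin^2\alpha=\frac\xi{1-\xi}.
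$$

This equation has a solution precisely for $\xi_0\le\xi\le1-\xi_0$, which proves Eq. (S6).

Integrating Eq. (S6) gives

$$
\ln G=1+\ln\frac2{\sqrt{E(E+\gamma)}}-\Big(1+\frac{2E}\gamma\Big)\ln\frac{2(E+\gamma)}{2E+\gamma}.
$$

The stationarity condition in Eq. (S5) is

$$
\gamma T=4\ln\frac{2(E+\gamma)}{2E+\gamma}+\frac{\gamma^2}{E(E+\gamma)} .
$$

Its right side decreases from $\infty$ to 0, so it determines the unique minimum. Substituting $z=\gamma/(E+\gamma)$ gives Eq. (12).

*The chain.* Absorb a phase $i^j$ into the state of site $j$. Then $\Gamma=2\kappa(2\cos k-S)$, where $S$ is the adjacency matrix of the open chain. For odd $\ell$,

$$
V=\pm\tfrac12\big(|u_+\rangle\langle u_+|-|u_-\rangle\langle u_-|\big),\qquad |u_\pm\rangle=|1\rangle\pm|\ell\rangle .
$$

The lossless state has components $d_j=\sqrt{2/(\ell+1)}\,\sin jk$, and $V|d\rangle=\pm d_1|u_+\rangle$.

Put $m=(\ell+1)/2$. The vectors $(2\cos q-S)^{-1}|u_+\rangle$ and $(2\cos q-S)^{-1}|u_-\rangle$ have components $\cos[(m-j)q]/\cos mq$ and $\sin[(m-j)q]/\sin mq$, respectively. Expanding about $q=k$, where $mk=\pi/2$, we find

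$$
\begin{aligned}
\langle u_+|(2\cos q-S)^{-1}|u_+\rangle&=\frac{4d_1^2}{2\cos q-2\cos k}+\Big(2-\frac3m\Big)\cos k+O(q-k),\\
\langle u_-|(2\cos q-S)^{-1}|u_-\rangle&=2\cos k+O(q-k).
\end{aligned}
$$

The pole is the contribution of $|d\rangle$. Removing it gives

$$
\langle u_+|\Gamma^{-1}|u_+\rangle=\frac{(\ell-2)\cos k}{\kappa(\ell+1)},\qquad\langle u_-|\Gamma^{-1}|u_-\rangle=\frac{\cos k}\kappa .
$$

Equation (13) follows from $\sigma^2=d_1^2\langle u_+|\Gamma^{-1}|u_+\rangle$.

The unshifted $V$ contributes at most $1/(2\kappa)$ to $\mu$. The shift that sets $PVP=0$ has magnitude $2d_1^2=4\sin^2k/(\ell+1)$. The smallest nonzero eigenvalue of $\Gamma$ is $4\kappa(\cos k-\cos2k)\ge4\kappa\sin^2k$. Hence

$$
\mu\le\frac1{2\kappa}+\frac1{\kappa(\ell+1)}\le\frac1\kappa .
$$
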